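# A short proof of the classification of Gibbs states for area-tilted Brownian lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu Roy Chowdhury, Caputo and Ganguly proved that the extremal Gibbs states of the Brownian line ensemble with geometric area tilts are parametrized by two asymptotic slopes of the top line. We give a short proof of the full theorem. Dilating a Gibbs state and adding one small parabola to all its lines gives an ensemble that dominates every Gibbs state with the same slopes. Letting the dilation tend to the identity proves uniqueness. We also construct the states with finite slopes explicitly, by a single conditioning of positive probability.

## 1. Introduction

### The model

Fix $\lambda>1$. Let $\Omega=C(\mathbb R)^{\mathbb N}$, with locally uniform convergence of each coordinate. An *ensemble* is a random element $X=(X^1,X^2,\dots)$ of $\Omega$ with $X^1>X^2>\dots>0$.

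For $\kappa>0$, a *$\kappa$-bridge* is a process $W$ on a compact interval, with prescribed endpoints, such that $W(t)-\kappa t^2$ is a Brownian bridge. By the Cameron–Martin formula, this is a Brownian bridge weighted by the area tilt $\exp(-2\kappa\int W)$. We call $\kappa$ its *curvature*.

Let $\kappa=(\kappa_i)_{i\ge1}$ be a positive sequence. An ensemble is *$\kappa$-Gibbs* if the following holds for every $n$ and every compact interval $I$. Given all values of $X$ except those of the top $n$ lines in the interior of $I$ (the *exterior*), these lines are independent $\kappa_i$-bridges conditioned on $X^1>\dots>X^{n+1}$ throughout $I$. It suffices to check this for $I=[-T,T]$, since subintervals follow by further conditioning.

An ensemble is *pinned* if $\max_{|t|\le T}X^n(t)\to0$ in probability as $n\to\infty$, for every $T$. Let $\mathcal G$ be the convex set of laws of pinned $(\lambda^{i-1})_{i\ge1}$-Gibbs ensembles. We write $X\in\mathcal G$ when the law of $X$ is in $\mathcal G$. This is the class $\mathcal G_\infty$ of [1], with the same normalization of the tilt. It contains the stationary zero-boundary state $\mu^0$ of Caputo, Ioffe and Wachtel [3, 4].

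Put $(\theta_hX)(t)=X(t-h)$. Define the *slopes*
$$
L=\limsup_{t\to-\infty}\frac{X^1(t)-t^2}{|t|},\qquad R=\limsup_{t\to\infty}\frac{X^1(t)-t^2}{t},
$$
and let $\mathcal T=\{(\ell,r)\in[-\infty,\infty)^2:\ell+r<0\}$.

**Theorem 1** ([1, Theorem 1.8]).

(a) *For every $X\in\mathcal G$, almost surely both upper limits are limits and $(L,R)\in\mathcal T$.*

(b) *For each $(\ell,r)\in\mathcal T$ there is exactly one $\nu_{\ell,r}\in\mathcal G$ under which $(L,R)=(\ell,r)$ almost surely. These measures are precisely the extremal points of $\mathcal G$.*

(c) *We have $\theta_h\nu_{\ell,r}=\nu_{\ell+2h,r-2h}$. Moreover $\nu_{-\infty,-\infty}=\mu^0$, and this is the only translation invariant element of $\mathcal G$.*

### Previous work

Caputo and Ganguly [2] proved that $\mu^0$ is the only element of $\mathcal G$ whose top line is tight uniformly in time. Their proof searches for random times at which the order of two ensembles is reversed. Ganguly and Winstein [7] recently sharpened this reverse coupling to prove exponential decay of correlations for large $\lambda$.

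Theorem 1 is due to Basu Roy Chowdhury, Caputo and Ganguly [1], and theirs is the only proof I know of. It first classifies the one-line states using total variation estimates. It then controls the lower lines by a quantitative induction over the line index, constructs the states as approximately monotone limits, and proves uniqueness by a reverse coupling. It also uses the uniqueness theorem and several estimates of [2].

### What is new

The proof below needs no induction over lines, coming-down estimates, stopping domains or reverse coupling. Its only inputs specific to the model are monotonicity and the existence of $\mu^0$ with a crude growth bound. Both come from [3, 4], and [1] relies on those papers too. No result of [1] or [2] is used to prove Theorem 1. Since a tight top line has slopes $-\infty$, we also obtain a new proof of the uniqueness theorem of [2].

The main tool is the map
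$$
(D_cX)^i(t)=c^{-1}X^i(c^2t)+(1-c^3)t^2,\qquad 0<c<1. \tag{1}
$$
It keeps the top curvature, lowers the other curvatures, raises negative finite slopes, and lifts all lines above a parabola. Each change pushes the ensemble up, yet $D_c$ tends to the identity as $c\uparrow1$. We use it as one uses a family of supersolutions in the sliding method for elliptic equations.

The proof also gives the following. Write $\preceq$ for stochastic domination, $(S_cX)(t)=c^{-1}X(c^2t)$ and $X^{>k}=(X^{k+i})_{i\ge1}$. Throughout, $U$ has law $\mu^0$.

**Theorem 2.**

(a) *Let $\ell,r$ be finite with $\ell+r<0$. Let $Y=S_{\lambda^{1/3}}U$, let $B$ be a two-sided Brownian motion with $B(0)=0$, and let $\xi$ be exponential with rate $-(\ell+r)$, all independent. Put*
$$
W(t)=\xi+B(t)+t^2+\ell|t|\mathbf 1_{t<0}+rt\mathbf 1_{t>0}.
$$
*Then $\nu_{\ell,r}$ is the law of $(W,Y^1,Y^2,\dots)$ conditioned on the event $\{W>Y^1\text{ on }\mathbb R\}$, which has positive probability.*

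(b) *If $(\ell,r),(\ell',r')\in\mathcal T$ with $\ell\le\ell'$ and $r\le r'$, then $\nu_{\ell,r}\preceq\nu_{\ell',r'}$.*

(c) *For every $X\in\mathcal G$ and $k\ge1$, we have $X^{>k}\preceq S_{\lambda^{k/3}}U$.*

To my knowledge (a) is new. Versions of (b) and (c) appear within the proofs of [1]. The other two main theorems of [1], on confinement and on a single line, are recovered in Section 7.

## 2. Tools

For random elements of $\Omega$, the relation $X\preceq V$ means that $\mathbb EF(X)\le\mathbb EF(V)$ for every bounded continuous increasing function $F$ of finitely many values of the lines. This is a partial order on laws, and it is preserved by weak limits. By Strassen's theorem it is equivalent to the existence of a coupling with $X^i(t)\le V^i(t)$ for all $i,t$.

We use two published facts.

**(M) Monotonicity** ([3, Lemma 1.2], extending [5]). *Consider independent $\kappa_i$-bridges $W^1,\dots,W^n$ conditioned on $g_+>W^1>\dots>W^n>g_-$, where the ceiling $g_+$ and the floor $g_-$ are continuous. Their law increases stochastically when the endpoints, the floor or the ceiling are raised, and when the $\kappa_i$ are lowered.*

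We allow $g_+\equiv\infty$ and $g_-\equiv-\infty$. The source takes $g_-\ge0$, and the general case follows by a vertical shift and a limit.

**(Z) The zero-boundary state** ([4, Theorems 1.2, 1.4 and 1.5]). *The $n$-line ensembles on $[-T,T]$ with curvatures $\lambda^{i-1}$, floor $0$ and zero endpoints converge weakly as $n,T\to\infty$. The limit $\mu^0$ is translation invariant and belongs to $\mathcal G$. Almost surely, $\sup_t\,(U^1(t)-|t|^{1/4})<\infty$.*

For the last assertion, the source bounds the mean of the positive part of this supremum uniformly in $n$ and $T\ge1$, and Fatou's lemma applies.

**Symmetries.** The following are immediate from the definition of a $\kappa$-bridge. If $X$ is $\kappa$-Gibbs, then:

- $\theta_hX$ is $\kappa$-Gibbs, and so is the time reversal of $X$.
- $S_cX$ is $(c^3\kappa_i)$-Gibbs for every $c>0$.
- If $q(t)=\gamma t^2+\beta t+\alpha\ge0$ is added to every line, then $X+q$ is $(\kappa_i+\gamma)$-Gibbs.

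The last holds because adding the same function to all lines does not affect their order. Also, expanding $(t-h)^2$ shows that
$$
\theta_hX\text{ has slopes }(L+2h,\,R-2h). \tag{2}
$$

**Lemma 3 (comparison).** *Let $X\in\mathcal G$ and $k\ge0$. Let $V$ be an independent $\kappa$-Gibbs ensemble with $\kappa_i\le\lambda^{k+i-1}$ for all $i$. Suppose that the event*
$$
E_T=\{X^{k+i}(t)\le V^i(t)\text{ for all }i\ge1\text{ and }t=\pm T\}
$$
*has probability tending to $1$ as $T\to\infty$. Then $X^{>k}\preceq V$.*

*Proof.* Let $F$ be a test function as above, with values in $[0,1]$, and let $\varepsilon>0$. Take $n,T$ so large that $F$ depends only on the top $n$ lines on $[-T,T]$. Condition on everything except $X^{k+1},\dots,X^{k+n}$ and $V^1,\dots,V^n$ on $(-T,T)$.

The first group has floor $X^{k+n+1}$ and, if $k\ge1$, ceiling $X^k$. The second group, raised by $\varepsilon$, has a floor above $\varepsilon$ and no ceiling. So (M) gives
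$$
\mathbb EF(X^{>k})\le\mathbb EF(V+\varepsilon)+\mathbb P(E_T^c)+\mathbb P\Big(\max_{|t|\le T}X^{k+n+1}(t)>\varepsilon\Big).
$$
Let $n\to\infty$, then $T\to\infty$, then $\varepsilon\to0$. ∎

Whenever we apply this lemma, the two ensembles are taken to be independent.

## 3. The slopes exist

Let $\Phi$ be the standard normal distribution function, with $\Phi(-\infty)=0$ and $\Phi(\infty)=1$. Put $Z(t)=X^1(t)-t^2$. For $t\ge2$ define
$$
M_t^\pm=\frac{Z(\pm t)-Z(0)}t,\qquad H_t=H_t(X)=\Phi\bigg(\frac{M_t^+}{\sqrt{1-1/t}}\bigg).
$$

**Lemma 4.** *Theorem 1(a) holds. Moreover, for $X\in\mathcal G$ and $t\ge2$,*
$$
\mathbb EH_t\ge\mathbb E\Phi(R). \tag{3}
$$

*Proof.* Let $\mathcal F_u$ be generated by $X^{>1}$, $X^1(0)$ and $(X^1(s))_{|s|\ge u}$. These $\sigma$-fields decrease in $u$, and $L,R$ are measurable with respect to each of them.

Given $\mathcal F_u$, the restrictions of $Z$ to $[-u,0]$ and $[0,u]$ are independent Brownian bridges conditioned to stay above a floor. Remove the floor using (M). For $2\le t<u$ we get, conditionally on $\mathcal F_u$,
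$$
(M_t^-,M_t^+)\succeq(M_u^-,M_u^+)+\sqrt{1/t-1/u}\;(N^-,N^+), \tag{4}
$$
where $N^\pm$ are independent standard normals.

Since $\mathbb E\Phi((m+\sigma N^+)/s)=\Phi(m/\sqrt{s^2+\sigma^2})$, it follows that $\mathbb E[H_t\mid\mathcal F_u]\ge H_u$. Thus $H$ is a bounded continuous backward submartingale, and it converges almost surely. Hence $M_t^+\to R$ in $[-\infty,\infty]$, and (3) holds.

For $A=\{R=\infty\}$ we get $\mathbb E[\mathbf 1_AH_2]\ge\lim_u\mathbb E[\mathbf 1_AH_u]=\mathbb P(A)$. As $H_2<1$, this forces $\mathbb P(A)=0$. By time reversal, $M_t^-\to L<\infty$.

Now let $A=\{L+R\ge0\}$. As in [1], we show that $\mathbb P(A)>0$ would contradict the finiteness of $X^1(0)$. By (4),
$$
\mathbb P(A,\ M_t^-+M_t^+\ge0)\ge\lim_{u\to\infty}\mathbb E\bigg[\mathbf 1_A\,\Phi\bigg(\frac{M_u^-+M_u^+}{\sqrt{2/t-2/u}}\bigg)\bigg]\ge\frac{\mathbb P(A)}2.
$$
Since $Z(0)>0$, this gives $\mathbb P(Z(-t)+Z(t)\ge0)\ge\mathbb P(A)/2$.

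Resample the top line on $[-t,t]$. By (M), $Z(0)$ conditionally dominates a normal variable with mean $(Z(-t)+Z(t))/2$ and variance $t/2$. Therefore
$$
\mathbb P\big(Z(0)\ge\sqrt{t/2}\big)\ge\Phi(-1)\,\mathbb P(A)/2.
$$
Letting $t\to\infty$ gives $\mathbb P(A)=0$. ∎

## 4. Existence for finite slopes

**Proposition 5.** *The event $E=\{W>Y^1\text{ on }\mathbb R\}$ in Theorem 2(a) has positive probability. The conditioned law belongs to $\mathcal G$ and has slopes $(\ell,r)$.*

*Proof.* By (Z), the variable $\sup_t\big(Y^1(t)-(W(t)-\xi)\big)$ is almost surely finite. It is independent of $\xi$, which is unbounded, so $\mathbb P(E)>0$. The line $W$ has slopes $(\ell,r)$ and $Y$ is pinned. Both properties survive conditioning on $E$.

It remains to check the Gibbs property. Put $Z(t)=W(t)-t^2$, and let $p_T$ be the centred normal density of variance $T$. The density of $(Z(-T),Z(0),Z(T))$ at $(x,z,y)$ is proportional to
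$$
\mathbf 1_{z>0}\,e^{(\ell+r)z}\,p_T(x-z-\ell T)\,p_T(y-z-rT)\ \propto\ e^{\ell x+ry}\,\mathbf 1_{z>0}\,p_T(z-x)\,p_T(y-z).
$$
Between these three times $Z$ consists of independent Brownian bridges, and its increments outside $[-T,T]$ are independent of its values inside. So, given its values outside $(-T,T)$, the line $W$ is a $1$-bridge conditioned on $W(0)>0$.

The ensemble $Y$ is independent of $W$ and is $(\lambda^i)_{i\ge1}$-Gibbs. The event $E$ is the intersection of an exterior event with $\{W>Y^1\text{ on }[-T,T]\}$, and the latter already implies $W(0)>0$. Hence, given $E$ and the exterior, $W,Y^1,\dots,Y^{n-1}$ are independent bridges of curvatures $1,\lambda,\dots,\lambda^{n-1}$, conditioned only on $W>Y^1>\dots>Y^n$ on $[-T,T]$. ∎

## 5. Uniqueness

The second line has curvature $\lambda>1$, but it lies below a line that grows at most like $t^2$. It was observed in [1] that this mismatch is what confines it. One application of Lemma 3 turns the observation into a proof.

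**Lemma 6.** *For $X\in\mathcal G$, the family $(X^2(s))_{s\in\mathbb R}$ is tight.*

*Proof.* Fix $\gamma\in(1,\lambda)$ and let $b=(\lambda-\gamma)^{1/3}$. For $s\in\mathbb R$ put
$$
V(t)=(S_bU)(t)+\gamma(t-s)^2.
$$
Its curvatures are $(\lambda-\gamma)\lambda^{i-1}+\gamma\le\lambda^i$. Since $L,R<\infty$ and $\gamma>1$, almost surely for all large $|t|$ and all $i$,
$$
X^{1+i}(t)<X^1(t)\le\gamma(t-s)^2\le V^i(t).
$$
Lemma 3 with $k=1$ gives $X^2(s)\preceq V^1(s)$. The law of $V^1(s)$ is that of $b^{-1}U^1(0)$, whatever $s$ is. ∎

**Proposition 7.** *Let $X,V\in\mathcal G$ have deterministic slopes $(\ell,r)$ and $(\ell',r')$, with $\ell\le\ell'$ and $r\le r'$. Then $X\preceq V$. In particular, two elements of $\mathcal G$ with the same deterministic slopes are equal.*

*Proof.* We first argue under an extra assumption:

(∗) On each side on which $V$ has slope $-\infty$, we have $X^1(t)/t^2\to0$ in probability.

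Since $\ell'+r'<0$, there is a real $h$ with $r'<2h<-\ell'$. Apply $\theta_h$ to both ensembles. By (2), we may then assume that $\ell'<0$ and $r'<0$.

Fix $c\in(0,1)$. The ensemble $D_cV$ defined in (1) has three properties.

1. It is Gibbs with curvatures $c^3\lambda^{i-1}+1-c^3\le\lambda^{i-1}$.
2. All its lines lie above $(1-c^3)t^2$.
3. Its slopes are $(c\ell',cr')$, because $(D_cV)^1(t)-t^2=c^{-1}\big(V^1(c^2t)-(c^2t)^2\big)$.

We check that $X^i(T)\le(D_cV)^i(T)$ for all $i$, with probability tending to $1$.

- For all $i\ge2$ at once, this follows from $X^i\le X^2$, Lemma 6 and property 2.
- For $i=1$ and $r'$ finite, it follows from property 3, since $r\le r'<cr'$.
- For $i=1$ and $r'=-\infty$, it follows from (∗) and property 2.

The same holds at $-T$. Lemma 3 with $k=0$ gives $X\preceq D_cV$. Letting $c\uparrow1$ gives $X\preceq V$.

It remains to show that (∗) always holds. Suppose $r'=-\infty$, so that $r=-\infty$. By Proposition 5 there is $Q\in\mathcal G$ with slopes $(-1,-1)$. The slopes $(-1+2h,-1-2h)$ of $\theta_hQ$ are finite, so (∗) is vacuous for the pair $X,\theta_hQ$. For all large $h$ we have $\ell\le-1+2h$, and the case already proved gives $X\preceq\theta_hQ$.

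In particular $X^1(h)\preceq Q^1(0)$ for all large $h$. This proves (∗) on the right, and the left side is symmetric. ∎

## 6. Existence when exactly one slope is infinite

We obtain these states as limits of those in Proposition 5.

**Lemma 8.** *Let $X_m,V\in\mathcal G$ with $X_m\preceq V$ for all $m$. Then a subsequence of $(X_m)$ converges in law to an element of $\mathcal G$.*

*Proof.* Tightness and non-collision both come from one inequality. Fix $k\ge1$. For $X\in\mathcal G$ put
$$
\Sigma(t)=\sum_{i\le k}\big(X^i(t)-\lambda^{i-1}t^2\big).
$$
Let $f\ge0$ be continuous, piecewise linear and compactly supported. Write $X\oplus f$ for $X$ with $f$ added to each of its top $k$ lines. Then for every Borel $F\ge0$,
$$
\mathbb E\Big[F(X\oplus f)\exp\Big(-\int f'\,d\Sigma-\frac k2\int (f')^2\Big)\Big]\le\mathbb EF(X). \tag{5}
$$
Here $\int f'\,d\Sigma$ is a finite linear combination of values of $\Sigma$.

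To prove (5), condition on the exterior of the top $k$ lines on an interval containing the support of $f$. For unconditioned bridges, (5) is an equality, by the Cameron–Martin formula. Apply that equality to $F\mathbf 1_O$, where $O$ is the event that the lines are ordered. Then use $\mathbf 1_O(X\oplus f)\ge\mathbf 1_O(X)$ and divide by the probability of $O$.

*Tightness.* Let $-T\le s<t\le T$ with $\delta=t-s\le1$, and let $A=\{|\Sigma|\le K\text{ on }[-T-1,T+1]\}$. In (5), take $F=1$ and let $f$ be the tent function on $[s,t+1]$ with peak $f(t)=\sqrt\delta$. Then $\int(f')^2\le2$, so
$$
\mathbb E\exp\Big(-\frac{\Sigma(t)-\Sigma(s)}{\sqrt\delta}+\sqrt\delta\,\big(\Sigma(t+1)-\Sigma(t)\big)\Big)\le e^k.
$$
The tent on $[s-1,t]$ with peak $f(s)=\sqrt\delta$ controls the opposite sign. Together they give
$$
\mathbb E\big[\mathbf 1_A\,e^{|\Sigma(t)-\Sigma(s)|/\sqrt\delta}\big]\le2e^{k+2K}.
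$$
Hence $\mathbb E[\mathbf 1_A|\Sigma(t)-\Sigma(s)|^4]\le C_{k,K}\,\delta^2$. By Kolmogorov's criterion, the processes $\mathbf 1_A\Sigma$ built from the $X_m$ are tight in $C[-T,T]$.

Since $X_m\preceq V$, we have $\mathbb P(A)\to1$ as $K\to\infty$, uniformly in $m$. So the processes $\Sigma$ are tight for every $k$. Taking differences in $k$ shows that $(X_m)$ is tight in $\Omega$. Let $X$ be a subsequential limit. Its lines are nonnegative and weakly ordered, and it is pinned because $X\preceq V$.

*No collision at a fixed time.* By Fatou's lemma, $X$ satisfies (5) for bounded continuous $F\ge0$. Both sides are integrals of $F$ against finite measures, so (5) holds for all Borel $F\ge0$.

Suppose that $X^k(t)-X^{k+1}(t)$ had an atom at $0$. Taking $f(t)=u$ in (5) would show that it has an atom at every $u>0$, which is impossible. So at each fixed time the lines of $X$ are almost surely distinct.

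*The Gibbs property.* This step is the usual one from [5]. Fix $n,T$. For $\omega\in\Omega$, let $\tilde\omega$ be obtained by replacing the top $n$ lines on $[-T,T]$ with independent $\lambda^{i-1}$-bridges having the same endpoints. We build these from fixed standard bridges, so that $\tilde\omega$ depends continuously on $\omega$. For bounded continuous $F$ put
$$
G(\omega)=\min_{i\le n,\ |t|\le T}\big(\tilde\omega^i(t)-\tilde\omega^{i+1}(t)\big),\qquad \Pi F(\omega)=\mathbb E[F(\tilde\omega)\mid G(\omega)>0].
$$

Suppose that the first $n+1$ lines of $\omega$ are strictly ordered at $\pm T$. Then $\mathbb P(G>0)>0$. Also $\mathbb P(G=0)=0$. Indeed, each gap is a Gaussian multiple of a tent function on $[-T,T]$ plus an independent process, and at most one value of that Gaussian makes the minimum of the gap zero.

By dominated convergence, $\Pi F$ is continuous at every such $\omega$, hence almost surely at $X$. The identity $\mathbb E\,\Pi F(X_m)=\mathbb EF(X_m)$ therefore passes to the limit. So the law of $X$ is invariant under the resampling $\Pi$. This is the Gibbs property, and it also shows that $X^1>\dots>X^{n+1}$ on $[-T,T]$. As $n,T$ are arbitrary, $X\in\mathcal G$. ∎

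**Proposition 9.** *For each $r\in\mathbb R$ there is an element of $\mathcal G$ with slopes $(-\infty,r)$, and one with slopes $(r,-\infty)$.*

*Proof.* For integers $m>r$, Proposition 5 gives $X_m\in\mathcal G$ with slopes $(-m,r)$. This sequence is stochastically decreasing by Proposition 7. By Lemma 8 it has a subsequential limit $X\in\mathcal G$, and $X\preceq X_m$ for every $m$. So the slopes of $X$ satisfy $L=-\infty$ and $R\le r$ almost surely.

By (3), $\mathbb EH_t(X_m)\ge\Phi(r)$. Since $H_t$ is bounded and continuous on $\Omega$, also $\mathbb EH_t(X)\ge\Phi(r)$. Letting $t\to\infty$ gives $\mathbb E\Phi(R)\ge\Phi(r)$. Hence $R=r$ almost surely. Time reversal gives the other state. ∎

## 7. Conclusion

**Proof of Theorem 1.** Part (a) is Lemma 4.

Suppose $X\in\mathcal G$ is translation invariant. By (2), $R$ has the same law as $R-2h$ for every $h$. Since $R<\infty$, this forces $R=-\infty$, and likewise $L=-\infty$. In particular $\mu^0$ has slopes $(-\infty,-\infty)$. With Propositions 5 and 9, this gives existence for every $(\ell,r)\in\mathcal T$. Proposition 7 gives uniqueness. Part (c) now follows from uniqueness and (2).

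It remains to identify the extremal points. An event $A\in\sigma(L,R)$ belongs to every exterior $\sigma$-field. So if $\mu\in\mathcal G$ and $0<\mu(A)<1$, then $\mu(\cdot\mid A)$ and $\mu(\cdot\mid A^c)$ are distinct elements of $\mathcal G$, and $\mu$ is not extremal. Thus every extremal state has deterministic slopes and equals some $\nu_{\ell,r}$.

Conversely, suppose $\nu_{\ell,r}$ is a convex combination, with positive weights, of two elements of $\mathcal G$. Both have slopes $(\ell,r)$ almost surely, so both equal $\nu_{\ell,r}$. ∎

**Proof of Theorem 2.** Parts (a) and (b) follow from Propositions 5 and 7.

For (c), let $V=S_{\lambda^{k/3}}U$, which has curvatures $\lambda^{k+i-1}$. The curvatures of $D_cV$ are no larger, and all its lines lie above $(1-c^3)t^2$. By Lemma 6, the hypothesis of Lemma 3 holds, so $X^{>k}\preceq D_cV$. Let $c\uparrow1$. ∎

**Confinement of the lower lines.** For the stationary state, [2, Corollary 2.8 and Theorem 3.1] give constants $C,c_0>0$ such that, for all $T,y>0$,
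$$
\mathbb E\max_{|u|\le T}U^1(u)\le C[1+\log(1+T)],\qquad\mathbb P(U^1(0)>y)\le Ce^{-c_0y^{3/2}}.
$$
By Theorem 2(c), every $X\in\mathcal G$ therefore satisfies, for all $k\ge1$ and $s\in\mathbb R$,
$$
\mathbb E\max_{|u|\le T}X^{k+1}(s+u)\le C\lambda^{-k/3}\big[1+\log(1+T\lambda^{2k/3})\big],
$$
$$
\mathbb P\big(X^{k+1}(s)>y\lambda^{-k/3}\big)\le Ce^{-c_0y^{3/2}}.
$$
This is [1, Theorem 1.9], which is deduced there from the same two estimates. It is the only place where we use [2].

**A single line.** Let $\mathcal G_1$ be the set of laws of positive continuous processes that, on each compact interval and given the exterior, are $1$-bridges conditioned to stay positive. The stationary Ferrari–Spohn diffusion [6] belongs to $\mathcal G_1$. Theorem 1 holds for $\mathcal G_1$ with this diffusion in place of $\mu^0$, which is [1, Theorem 1.3].

The proof is the one above, with an ensemble read as a pair $X^1>X^2$ in which $X^2\ge0$ is a deterministic floor. The Gibbs property is required only for $n=1$, and "pinned" means $X^2\equiv0$. The symmetries act on both the line and the floor. Lemma 3 is used with $k=0$ and $n=1$, Lemma 6 is trivial, and Lemma 8 is used with $k=n=1$. In Proposition 5 we take $Y^1\equiv0$. In particular, the one-line state with finite slopes $(\ell,r)$ is the process $W$ of Theorem 2(a) conditioned to stay positive.
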